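\documentclass[12pt]{article}
\usepackage{amsmath}
\def\la{\langle}
\def\ra{\rangle}
\def\rar{\rightarrow}
\def\nnb{\nonumber}
\def\ub{\bar u}
\def\eps{\varepsilon}
\def\I{{\cal I}}
\def\sla#1{{\not\!#1}}

\begin{document}

\title{\bf The $B\rar\eta$ penguin form factor at twist five
in light cone QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the light cone sum rule for the $B\rar\eta$ penguin form factor
from twist--4 to twist--5. The required two-- and three--particle wave
functions are constructed to next--to--leading order in conformal spin,
with $\eta$ mass corrections. In the chiral limit the quark--gluon
condensate fixes their normalization. The new term is obtained in closed
form, for the vector form factor as well. It is negative and amounts to a
few percent of the twist--3 term. For $B\rar\pi$ it exceeds the twist--4
term and is about fifty times the known factorizable twist--5 estimate.
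\end{abstract}

PACS numbers: 13.20.He, 11.55.Hx, 12.38.Lg

\section{Introduction}

The transitions $b\rar s(d)\ell^+\ell^-$ occur only through loops in the
Standard Model, which makes them sensitive to new physics. Their exclusive
modes can be interpreted only as well as the hadronic form factors are
known, and the same holds for the extraction of $|V_{ub}|$. At large recoil
the $B\rar\eta$ form factors are obtained from light cone sum rules, whose
accuracy depends on the convergence of the twist expansion.

Aliev and Savc{\i} \cite{AS} calculated the penguin form factor up to
twist--4 and found $f_T(0)=0.16\pm0.03$. Their chiral correlator removes the
odd twists, at the cost of admitting scalar $B$ states. Later analyses use
the pseudoscalar current and include radiative and two--gluon terms
\cite{BJ,DM}. The update in \cite{MR} gives $f_T(0)=0.191\pm0.052$. All of
these calculations stop at twist--4.

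With the pseudoscalar current, the chirally enhanced twist--3 term is
comparable to the leading one. Its first power correction has twist five.
Rusov \cite{Rusov} calculated one part of this correction for
$f_+^{B\rar\pi}$, namely the four--quark operators in the factorization
approximation, and found less than $0.05\%$. This result is the usual
justification for stopping at twist--4 (see, e.g., \cite{BV}). However,
there are also quark--antiquark and quark--antiquark--gluon operators of
twist five. They are chirally enhanced and carry no factor of $\alpha_s$.
To our knowledge, neither their wave functions nor their contribution to
these sum rules has been given.

In this work we calculate both. We follow the method developed by Braun and
Filyanov for twists three and four \cite{BF,Ball}, which combines the
conformal expansion with the equations of motion. The relation between the
local dimension five matrix element and the mixed condensate is known; it
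has been used for the transverse momentum in the pion \cite{Zh} and in soft
pion sum rules for the $B^*B\pi$ coupling \cite{Col}. The new element is the
dependence on the momentum fractions, which is needed at large recoil.

Section 2 contains the wave functions, the sum rules and their checks.
In section 3 we estimate the size of the new term and conclude.

\section{Light cone QCD sum rules for the $B\rar\eta$ form factors
at twist five}

With $P=p+q$, the penguin form factor is defined by
\begin{equation}
\la\eta(p)|\bar d\sigma_{\mu\nu}q^\nu b|B(P)\ra
=2i\big[p_\mu q^2-q_\mu(pq)\big]\frac{f_T}{m_B+m_\eta}~.
\end{equation}
We consider the correlators
\begin{equation}
\Pi[\Gamma]=i\int d^4x\,e^{iqx}\la\eta(p)|{\cal T}\{\bar d\,\Gamma b(x)\;
m_b\,\bar b\,i\gamma_5d(0)\}|0\ra~.
\end{equation}
Let $\gamma_{\mu\nu}=-i\sigma_{\mu\nu}$, and write
\[
\Pi[\gamma_{\mu\nu}q^\nu]=\big[p_\mu q^2-q_\mu(pq)\big]\Pi^T,\qquad
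\Pi[\gamma_\mu]=p_\mu\Pi^++q_\mu\widetilde\Pi~.
\]
On the hadronic side, the $B$ meson pole and quark--hadron duality above
the threshold $s_0$ give
\begin{equation}
\label{had}
f_T=\frac{m_B+m_\eta}{2m_B^2f_B}\,e^{m_B^2/M^2}(\Pi^T)^B,\qquad
f_+=\frac{e^{m_B^2/M^2}}{2m_B^2f_B}\,(\Pi^+)^B,
\end{equation}
where the superscript denotes the continuum subtracted Borel transform in
$P^2$.

We calculate the QCD side at tree level, with $m_d=0$ and $p^2=m_\eta^2$.
The coupling is absorbed in the gluon field, so that
$\nabla=\partial-iA$ and $\sla{\nabla}^2=\nabla^2-\Sigma$ with
$\Sigma=\frac12\sigma^{\alpha\beta}G_{\alpha\beta}$. We put $z=px$,
$\ub=1-u$, $G_{x\mu}=x^\alpha G_{\alpha\mu}$ and
\[
\la O\ra=\la\eta(p)|\bar d(x)\,O\,i\gamma_5d(0)|0\ra~,
\]
with straight Wilson lines understood.

The $b$ quark propagator is $-i{\cal G}(i\sla{\nabla}+m_b)$, where
${\cal G}=(\nabla^2-\Sigma+m_b^2)^{-1}$. At the $B$ meson vertex $x'$ it
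acts on $e^{-iPx'}i\gamma_5d(x')$, and the Dirac equation turns
$i\sla{\nabla}$ into $\sla{P}$. Hence
\begin{equation}
\label{master}
\Pi[\Gamma]=m_b\int d^4x\,e^{iqx}
\la\Gamma\,{\cal G}(x,0)(\sla{P}+m_b)\ra~.
\end{equation}
The proper time expansion \cite{DeWitt,BB} reads
\begin{equation}
{\cal G}=\sum_{n\ge0}a_n{\cal G}_n~,\qquad
{\cal G}_n=\int\frac{d^4k}{(2\pi)^4}\,
\frac{n!\,e^{-ikx}}{(m_b^2-k^2)^{n+1}}~,
\end{equation}
where $a_0$ is the Wilson line and
$(n+x\nabla)a_n=(\Sigma-\nabla^2)a_{n-1}$. In particular,
$a_1=\int_0^1dv\,\Sigma(vx)$ up to terms with $\nabla^\mu G_{\mu\nu}$ or
with two gluon fields.

The odd twists come from chiral--odd operators. For the tensor and scalar
currents these arise from the term $m_b$ in the last bracket of
Eq.~(\ref{master}). Parity allows only the structure
$p_\mu x_\nu-p_\nu x_\mu$ in $\la\gamma_{\mu\nu}a_n\ra$. By dimensional
counting at fixed $z$, the term of order $(x^2)^k$ in
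$\la\gamma_{\mu\nu}a_n\ra$ or $\la a_n\ra$ then has twist $3+2n+2k$. Twist
five is therefore described by four functions $g_0,\dots,g_3$:
\begin{align}
\la1\ra&=N\int_0^1du\,e^{iuz}\big[\varphi_p+x^2g_0\big]~,\nnb\\
\la\gamma_{\mu\nu}\ra&=iN(p_\mu x_\nu-p_\nu x_\mu)\int_0^1du\,e^{iuz}
\Big[\frac{\varphi_\sigma}6+x^2g_1\Big]~,\nnb\\
\la\gamma_{\mu\nu}a_1\ra&=-iN(p_\mu x_\nu-p_\nu x_\mu)
\int_0^1du\,e^{iuz}g_2~,\nnb\\
\la a_1\ra&=N\int_0^1du\,e^{iuz}g_3~.\label{defs}
\end{align}
Here $N=\la\eta|\bar d\,i\gamma_5d|0\ra$, and $\varphi_p$,
$\varphi_\sigma$ are the usual twist--3 wave functions, with asymptotic
forms $1$ and $6u\ub$. Chiral--odd operators of massless quarks do not mix
with purely gluonic ones. Thus $\eta$--$\eta'$ mixing affects only the
values of the matrix elements, and what follows holds for $\eta'$ and
$\pi$ too.

Let $k=q+up$ and $D=m_b^2-k^2$. Under $\int d^4x\,e^{ikx}$ we have
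\begin{equation}
x_\nu{\cal G}_n\rar-\frac{2i(n+1)!\,k_\nu}{D^{n+2}}~,\quad
x^2{\cal G}_0\rar-\frac{8m_b^2}{D^3}~,\quad
x_\nu x^2{\cal G}_0\rar\frac{48i\,m_b^2k_\nu}{D^4}~.
\end{equation}
The chiral--odd parts of the tensor and scalar correlators become
\begin{align}
\Pi^T&=m_b^2N\int_0^1du\left[\frac{\varphi_\sigma}{3D^2}
-\frac{4g_2}{D^3}-\frac{48m_b^2g_1}{D^4}\right],\label{PT}\\
\Pi[1]&=m_b^2N\int_0^1du\left[\frac{\varphi_p}{D}
+\frac{g_3}{D^2}-\frac{8m_b^2g_0}{D^3}\right].\label{PS}
\end{align}

The functions $g_0$ and $g_1$ are fixed by the equations of motion.
Differentiation with respect to either end point gives the identities
\cite{BB,BF}
\begin{align}
\partial_\mu\la\gamma^\mu\gamma_\nu\ra&=-i\int_0^1dv\,v\,
\la\gamma^\mu\gamma_\nu G_{x\mu}(vx)\ra~,\nnb\\
(ip_\mu-\partial_\mu)\la\gamma_\nu\gamma^\mu\ra&=-i\int_0^1dv\,\bar v\,
\la\gamma_\nu\gamma^\mu G_{x\mu}(vx)\ra~,\label{eom}
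\end{align}
which hold at any $x^2$. We insert Eq.~(\ref{defs}) and set $x^2=0$ after
differentiating. The terms proportional to $p_\nu$ are the familiar
twist--3 relations. Denote the coefficients of $x_\nu$ on the two right
hand sides by $N\int du\,e^{iuz}\rho_1$ and $-N\int du\,e^{iuz}\rho_2$.
Since a factor $z$ acts on a wave function as $i\,d/du$, the $x_\nu$ terms
give
\begin{equation}
\label{g01}
2g_0-2g_1'=\rho_1+\frac{m_\eta^2}{6}\,u\varphi_\sigma~,\qquad
2g_0+2g_1'=\rho_2+\frac{m_\eta^2}{6}\,\ub\varphi_\sigma~.
\end{equation}
Eqs.~(\ref{PT}) and (\ref{g01}) express the whole tree level twist--5 part
of $\Pi^T$ through operators on the light cone. So far nothing has been
assumed about the wave functions.

We now construct the three--particle wave functions. A field of dimension
$d$ and spin projection $s$ on the light ray has conformal spin
$j=(d+s)/2$. The lowest wave of a product of fields is proportional to
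$\prod_i\alpha_i^{2j_i-1}$, and the next one carries an extra linear
polynomial \cite{BF}. At twist five these waves have $j=5/2$ and $7/2$, and
they are fixed by local operators of dimension five and six. We keep both
waves, and drop two kinds of terms.

First, as is customary at twist four, we omit four--particle operators.
Those with two gluons start at $j=9/2$. Those with
$\nabla^\mu G_{\mu\nu}$ are the four--quark operators estimated in
\cite{Rusov}.

Second, we omit products of $m_\eta^2$ with the three--particle twist--3
coupling $f_3$. With pion values of the couplings,
$f_3m_\eta^2$ is below $1\%$ of the matrix element (\ref{kappa}) that we
keep. In two--component notation, both quarks of a chiral--odd operator
carry the same type of spinor index. If the gluon carries the opposite
type, the operators of dimension five and six with nonzero matrix elements
are the twist--3 ones and their total derivatives. Their twist--5
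components are of order $f_3m_\eta^2$.

There remain the operators whose spinor indices are all of one type. At
dimension five only the Lorentz scalar has a nonzero matrix element,
\begin{equation}
\label{kappa}
\la\eta|\bar d\,\sigma^{\alpha\beta}G_{\alpha\beta}\,i\gamma_5d|0\ra
=N\kappa^2~.
\end{equation}
Thus $\la\Gamma G_{\alpha\beta}\ra=N\kappa^2\,
{\rm Tr}[\Gamma\sigma_{\alpha\beta}]/48$ at $x=0$. For $x^2=0$ we separate
the spin projections by $\Lambda_+=\sla{x}\sla{p}/2z$ and
$\Lambda_-=\sla{p}\sla{x}/2z$. The fields $\bar d\Lambda_+$ and
$\Lambda_-d$ have $j=1$, and the other two have $j=1/2$. The gluon
projection is then fixed, because the three projections add up to zero.
We obtain
\begin{align}
\la\Gamma G_{\alpha\beta}(vx)\ra=\frac{N\kappa^2}{48}\,{\rm Tr}\Big[\Gamma
\big(&\Lambda_-\sigma_{\alpha\beta}\Lambda_+E_1
+\Lambda_+\sigma_{\alpha\beta}\Lambda_+E_2\nnb\\
&+\Lambda_-\sigma_{\alpha\beta}\Lambda_-E_3
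+\Lambda_+\sigma_{\alpha\beta}\Lambda_-E_4\big)\Big]~,\label{three}
\end{align}
where $E_i=\int{\cal D}\alpha\,\varphi_i\,e^{iz(\alpha_1+v\alpha_3)}$,
${\cal D}\alpha=d\alpha_1d\alpha_2d\alpha_3\,
\delta(1-\alpha_1-\alpha_2-\alpha_3)$, and each $\varphi_i$ is normalized
to one. The conformal spins of $(\bar d,d,G)$ in the four terms are
$(1,1,\frac12)$, $(1,\frac12,1)$, $(\frac12,1,1)$ and
$(\frac12,\frac12,\frac32)$.

The $j=7/2$ wave is determined by the first moments of the $\varphi_i$.
To find them we contract the fields with auxiliary spinors $(1,t_i)$, as in
\cite{BMR}. A quark becomes $\psi_++t\psi_-$, and the gluon becomes
$f_{++}+2tf_{+-}+t^2f_{--}$. By Lorentz invariance the local matrix element
is proportional to $(t_3-t_1)(t_3-t_2)$. Its monomials $t_3^2$, $t_2t_3$,
$t_1t_3$, $t_1t_2$ belong to $\varphi_1,\dots,\varphi_4$.

Now apply a derivative to one field and contract it with the same spinor.
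The equations of motion make the result symmetric in its spinor indices, so
the fields are replaced by
\[
\nabla_+(\psi_++2t\psi_-)+{\cal O}(t^2)~,\qquad
\nabla_+(f_{++}+3tf_{+-}+3t^2f_{--})+{\cal O}(t^3)~,
\]
where $\nabla_+$ is the derivative along $x$. The matrix element is linear
in $p$. For a derivative on the first quark its most general form is
$ip_+[A(t_3-t_1)(t_3-t_2)+B(t_2-t_1)(t_3-t_1)]$. For a derivative on the
gluon it is $ip_+C(t_3-t_1)(t_3-t_2)$. Comparing monomials, we find the mean
fractions in the four wave functions,
\begin{equation}
\overline{\alpha_1}=\Big(A,\;A-B,\;\frac{A+B}2,\;\frac{A-B}2\Big),\qquad
\overline{\alpha_3}=\frac C3\,(1,2,2,3)~.
\end{equation}
By charge conjugation, $\overline{\alpha_2}$ follows from
$\overline{\alpha_1}$ by exchanging the two middle entries. The fractions
must add up to one, which leaves a single parameter $\eps$:
$A=\frac25-\frac{\eps}{15}$, $B=\frac\eps3$, $C=\frac35+\frac{2\eps}5$.
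The wave functions with these moments are
\begin{align}
\varphi_1&=24\alpha_1\alpha_2\big[1+\eps(5\alpha_3-1)\big],&
\varphi_2&=24\alpha_1\alpha_3\big[1+2\eps(2-5\alpha_1)\big],\nnb\\
\varphi_3&=24\alpha_2\alpha_3\big[1+2\eps(2-5\alpha_2)\big],&
\varphi_4&=12\alpha_3^2\big[1+2\eps(5\alpha_3-3)\big].\label{wf}
\end{align}

Next we compute the $g_i$. Let $\gamma^\perp_\mu$ be the part of
$\gamma_\mu$ orthogonal to $x$ and $p$. The relations
\[
x^\alpha\sigma_{\alpha\mu}=i\big[\Lambda_+\sla{x}\gamma_\mu^\perp\Lambda_-
+x_\mu(\Lambda_+-\Lambda_-)\big],\qquad
\sigma^{\alpha\beta}\Lambda_\pm\sigma_{\alpha\beta}
=4\Lambda_\pm+8\Lambda_\mp
\]
reduce Eq.~(\ref{three}) to
\begin{align}
\la\gamma^\mu\gamma_\nu G_{x\mu}\ra&=\frac{iN\kappa^2}{12}\,
x_\nu(E_2+2E_4)~,\nnb\\
\la\gamma_\nu\gamma^\mu G_{x\mu}\ra&=-\frac{iN\kappa^2}{12}\,
x_\nu(E_3+2E_4)~,\nnb\\
\la\Gamma\Sigma\ra&=\frac{N\kappa^2}{24}\,{\rm Tr}\big[\Gamma\Lambda_+
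(2E_1+E_2)+\Gamma\Lambda_-(E_3+2E_4)\big]~.\label{traces}
\end{align}
Here ${\rm Tr}\,\Lambda_\pm=2$ and
${\rm Tr}[\gamma_{\mu\nu}\Lambda_\pm]=\pm2(p_\mu x_\nu-p_\nu x_\mu)/z$.
We use the abbreviations
\[
y=u\ub~,\quad\xi=2u-1~,\quad\ell=\ln\frac u\ub~,\quad
L=u^2(3-2u)\ln u+\ub^2(3-2\ub)\ln\ub~,
\]
and the projection
\[
[f](u)=\int_0^1\!dv\!\int\!{\cal D}\alpha\,f\,\delta(u-\alpha_1-v\alpha_3)
=\int_0^u\!d\beta\int_0^{\ub}\!d\beta'\,\frac f{\alpha_3}~.
\]
In the last form $\alpha_1=u-\beta$, $\alpha_2=\ub-\beta'$,
$\alpha_3=\beta+\beta'$ and $v=\beta/\alpha_3$.
Eqs.~(\ref{defs}), (\ref{g01}) and (\ref{traces}) then give
\begin{equation}
\label{gh}
g_0=\frac{\kappa^2h_0}{48}+\frac{m_\eta^2y}4~,\quad
g_1=\frac{\kappa^2h_1}{48}+\frac{m_\eta^2y^2}8~,\quad
g_{2,3}=\frac{\kappa^2h_{2,3}}{12}~.
\end{equation}
With $w=[v\varphi_2+2v\varphi_4]$ and $h_1(0)=h_2(0)=0$, the $h_i$ obey
\begin{align}
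h_0&=w(u)+w(\ub)~,&h_2'&=[2\varphi_1+\varphi_2-\varphi_3-2\varphi_4]~,\nnb\\
h_1'&=w(\ub)-w(u)~,&h_3&=[2\varphi_1+\varphi_2+\varphi_3+2\varphi_4]~.
\end{align}
The integrals are elementary:
\begin{align*}
[\varphi_1]&=-4(1-\eps)(L+y)+30\eps y^2~,\\
[\varphi_2]&=12uy+16\eps uy(3-5u)~,\qquad
[\varphi_3](u)=[\varphi_2](\ub)~,\\
[\varphi_4]&=6y+4\eps y(1-5y)~,\qquad
[v\varphi_4]=6uy+2\eps uy(5u-3)~,\\
[v\varphi_2]&=8y+4\ub^2(3-\ub)\ln\ub-4u^3\ln u\\
&\quad-\eps\big\{28y+10y^2+4\ub^2(18-16\ub+5\ub^2)\ln\ub
+4u^3(4-5u)\ln u\big\}~.
\end{align*}
Collecting them, we arrive at
\begin{align}
h_0&=28y+4L-12\eps\,(4y+5y^2+2L)~,\nnb\\
h_1&=4y+6y^2+4u^3\ln u+4\ub^3\ln\ub-2\eps\,(6y-y^2)\nnb\\
&\quad-4\eps\big\{u^3(6-5u+2u^2)\ln u
+\ub^3(6-5\ub+2\ub^2)\ln\ub\big\}~,\nnb\\
h_2&=(1-\eps)\big\{4\ub^3(1+u)\ln\ub-4u^3(1+\ub)\ln u-4\xi y-6y^2\big\}
+20\eps uy^2~,\nnb\\
h_3&=8(1-\eps)(2y-L)+180\eps y^2~.\label{h}
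\end{align}
Eqs.~(\ref{PT}), (\ref{gh}) and (\ref{h}) determine the twist--5 part of
$\Pi^T$. The $m_\eta^2$ terms in Eq.~(\ref{gh}) are of the same order as
those obtained by keeping $m_\eta^2$ in the twist--3 denominators
\cite{DM,MR}. Both are needed for the mass correction to that term.

For the vector current the chiral--odd part comes from $\sla{P}$ in
Eq.~(\ref{master}). It is
\begin{align}
\Pi[\gamma_\mu]=m_bN\int_0^1du\,\bigg\{&P_\mu
\Big[\frac{\varphi_p}D-\frac{8m_b^2g_0}{D^3}\Big]\nnb\\
&+\big[p_\mu(Pq)-q_\mu(Pp)\big]
\Big[\frac{\varphi_\sigma}{3D^2}-\frac{48m_b^2g_1}{D^4}\Big]\bigg\}
+p_\mu X~.\label{PV}
\end{align}
Inserting Eq.~(\ref{three}) in the $a_1$ term gives zero, because
$\sigma^{\alpha\beta}\gamma_\nu\sigma_{\alpha\beta}=0$. By dimensional
counting, the only other twist--5 terms of $\la\gamma_\mu a_n\gamma_\nu\ra$
have the structure $p_\mu p_\nu$. They come from $a_2$ and from the $x^2$
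correction to $a_1$, and are collected in $X$.

The Ward identity $q^\mu\Pi[\gamma_\mu]=m_b\Pi[1]-m_bN$ fixes $X$.
With $\omega=pk$ one has $dD/du=-2\omega$ and
\[
m_b^2-Pq=D+\xi\omega+ym_\eta^2~,\qquad
(pq)^2-q^2m_\eta^2=\omega^2-(m_b^2-D)m_\eta^2~.
\]
In the combination $\Pi[1]-N-q^\mu\Pi[\gamma_\mu]/m_b$, the asymptotic
twist--3 functions leave the integrand
$N\{2m_b^2m_\eta^2y/D^2-(y\omega/D)'\}$. Integrating the other terms by
parts, we find at twist--5 accuracy
\begin{equation}
\label{ward}
(pq)X=m_b^3N\int_0^1\frac{du}{D^2}
\Big\{g_3+2g_1''+2(\xi g_0)'-8g_0+2m_\eta^2y\Big\}~.
\end{equation}
The $m_\eta^2$ terms cancel by Eq.~(\ref{gh}). From Eq.~(\ref{h}),
\begin{align*}
h_0'&=24(y\ell-\xi)+24\eps\big\{(1+5y)\xi-6y\ell\big\}~,\\
h_1''&=24(1-3y+u\ln u+\ub\ln\ub)-8\eps(3+11y)\\
&\quad-16\eps\big\{u(9-15u+10u^2)\ln u
+\ub(9-15\ub+10\ub^2)\ln\ub\big\}~,
\end{align*}
and therefore
\begin{equation}
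\label{check}
2h_0-\xi h_0'-h_1''=2h_3
\end{equation}
for all $u$ and $\eps$. The $\kappa^2$ terms thus cancel too, and $X=0$.

This is a strong check of the calculation. In the one--gluon part of $X$,
the matrix $\sla{P}$ stands between $\Sigma$ and the quark field, and so
selects the gluon with the opposite type of spinor index. Hence $X$ cannot
contain $\kappa^2$, and Eq.~(\ref{check}) has to hold. It was not used in
constructing the wave functions.

A second check is the limit $p\rar0$. Since $\int h_0\,du=3$ and
$\int h_3\,du=6$, the Borel transform of Eq.~(\ref{PS}) becomes
proportional to
\[
1+\frac{\kappa^2}{2M^2}\Big(1-\frac{m_b^2}{2M^2}\Big)~.
\]
This is the known combination of quark and mixed condensates in the sum
rule for $f_B$ (see, e.g., \cite{DKMMO}), as the soft meson theorem
requires.

It remains to perform the Borel transformation. In the twist--5 terms we
may drop $m_\eta^2$ from $D$, since the difference has twist seven. Put
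\[
\Delta=m_b^2-q^2,\quad r=\frac{m_b^2}\Delta~,\quad
\delta=\frac\Delta{s_0-q^2}~,\quad
\I[f]=\int_\delta^1du\,f(u)\,e^{-\Delta\ub/(uM^2)}~.
\]
The subtracted transform of $\int du\,h/D$ is
\[
\int_{m_b^2}^{s_0}\frac{ds}{s-q^2}\,e^{-s/M^2}\,
h\Big(\frac{\Delta}{s-q^2}\Big)~.
\]
Higher powers of $1/D$ follow by differentiation in $m_b^2$, which accounts
for all surface terms. For $h(1)=0$, and apart from the factor
$e^{-m_b^2/M^2}$, this gives
\begin{equation}
\frac h{D^2}\rar-\frac{\I[h']}\Delta~,\quad
\frac h{D^3}\rar\frac{\I[uh'']-h'(1)}{2\Delta^2}~,\quad
\frac h{D^4}\rar\frac{h''(1)-\I[u^2h''']}{6\Delta^3}~.
\end{equation}
The last rule also requires $h'(1)=0$, which $g_1$ satisfies. A factor $Pq$
multiplies the spectral density by $q^2+\Delta/2u$.

The twist--5 terms to be added to the sum rules of \cite{DM,MR} are then
\begin{align}
f_T^{(5)}&=-\frac{2Nm_b^2(m_B+m_\eta)}{m_B^2f_B\Delta^2}\,
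e^{(m_B^2-m_b^2)/M^2}\,\big(rK_1+K_2\big)~,\label{fT5}\\
f_+^{(5)}&=-\frac{2Nm_b^3}{m_B^2f_B\Delta^2}\,
e^{(m_B^2-m_b^2)/M^2}\,\big((r-1)K_1+K_3\big)~,\label{fp5}
\end{align}
where
\begin{align}
K_1&=\kappa^2\big(1-\I[u^2(3\xi+\ell)]\big)
+\frac{m_\eta^2}2\big(1-\I[6u^2\xi]\big)\nnb\\
&\quad-\eps\kappa^2\big(1+\I[7u^2\xi-u^2(6-20y)\ell]\big)~,\nnb\\
K_2&=(1-\eps)\kappa^2\,\I[y(3u-1-2u\ell)]
+\frac53\,\eps\kappa^2\,\I[u^2(3-12u+10u^2)]~,\nnb\\
K_3&=\kappa^2\big(1-\I[3u^2-u+u^2\ell]\big)
+\frac{m_\eta^2}2\big(1-\I[6u^2-2u]\big)\nnb\\
&\quad-\eps\kappa^2\big(1+\I[u-8u^2+15u^3+2u^2(2-5u)\ell]\big)~.
\end{align}

\section{Numerical analysis}

The main new input is $\kappa^2$. The pseudoscalar density and the operator
in Eq.~(\ref{kappa}) transform in the same way under chiral rotations. For
a Goldstone boson, their matrix elements therefore equal $\la\bar qq\ra$
and $\la\bar q\sigma Gq\ra=m_0^2\la\bar qq\ra$ times a common factor.
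Hence $\kappa^2=m_0^2$ in the chiral limit.

We take $m_0^2(1~{\rm GeV})=0.8\pm0.2~{\rm GeV}^2$ \cite{BI}. It scales as
$\alpha_s^{14/25}$ for four flavors, so that
$\kappa^2(3~{\rm GeV})=0.57\pm0.14~{\rm GeV}^2$. For the physical $\eta$
and $\eta'$ this value is subject to SU(3) breaking and $1/N_c$
corrections, which we have not calculated.

Following \cite{Rusov}, we choose $\mu=3$~GeV, $M^2=16~{\rm GeV}^2$ and
$s_0=37.2~{\rm GeV}^2$. These values lie within the ranges used for
$B\rar\eta$ in \cite{MR}. For the running mass we take
$m_b^2(\mu)=20~{\rm GeV}^2$.

It is useful to divide by the asymptotic twist--3 terms $f^{(3)}$, taken
with $m_\eta=0$ in $D$. Then $N$, $f_B$ and the mixing angle cancel:
\begin{equation}
\label{ratio}
\frac{f_T^{(5)}}{f_T^{(3)}}=-\frac{2(rK_1+K_2)}{\Delta\,\I[\xi]}~,\qquad
\frac{f_+^{(5)}}{f_+^{(3)}}=
-\frac{2r\big((r-1)K_1+K_3\big)}{\Delta\,\I[1+(r-1)\xi]}~.
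\end{equation}
Only eight integrals are needed at each $q^2$. They were evaluated by hand,
using exponential integrals and three--point Gaussian rules. At $q^2=0$,
for example,
\begin{align*}
\I[u^n]&\simeq0.31485,~0.25389,~0.20987,~0.17729,~0.15261
&&(n=0,\dots,4)~,\\
\I[u^n\ell]&\simeq0.44510,~0.40334,~0.36897&&(n=2,3,4)~.
\end{align*}
Each ratio has the form $-(c_0\kappa^2+c_1\eps\kappa^2+c_2m_\eta^2)$, with
the coefficients given in Table~1.

\begin{table}[h]
\centering
\begin{tabular}{c|ccc|ccc}
&\multicolumn{3}{c|}{$f_T$}&\multicolumn{3}{c}{$f_+$}\\
$q^2~({\rm GeV}^2)$&$c_0$&$c_1$&$c_2$&$c_0$&$c_1$&$c_2$\\ \hline
0&4.7&2.4&3.4&5.7&0.6&3.9\\
5&5.4&1.7&3.9&6.4&0.1&4.4\\
10&7.0&0.4&4.8&7.7&$-0.9$&5.1
\end{tabular}
\caption{Coefficients of the ratios (\ref{ratio}), in units of
$10^{-2}~{\rm GeV}^{-2}$.}
\end{table}

The parameter $\eps$ is not known, and we set it to zero. As an indication
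of the sensitivity, the functions (\ref{wf}) have no nodes for
$-1/4\le\eps\le1/6$. In this range the ratios change by at most $13\%$.
The range is not a rigorous bound, and waves with $j\ge9/2$ are not
included. As expected for a power correction, the ratios decrease with
$M^2$. At $M^2=21~{\rm GeV}^2$ the entries $c_0$ and $c_2$ for $f_T(0)$
become $2.7$ and $2.3$.

For $B\rar\eta$ we obtain
\begin{equation}
\frac{f_T^{(5)}}{f_T^{(3)}}=-(3.7\pm0.7)\%\quad(q^2=0)~,\qquad
-(5.4\pm1.0)\%\quad(q^2=10~{\rm GeV}^2)~,
\end{equation}
where the errors reflect $m_0^2$ only. For $\eta'$ the central values are
$-5.8\%$ and $-8.4\%$.

To illustrate the absolute size, take $f_B=0.19$~GeV and
$N=N_\pi\cos\phi/\sqrt2\simeq0.20~{\rm GeV}^2$. Here
$N_\pi=f_\pi m_\pi^2/(m_u+m_d)\simeq0.36~{\rm GeV}^2$, and
$\phi=39.3^\circ$ is the mixing angle \cite{FKS}. The $B\rar\eta$ penguin
form factor is then shifted by about $-0.003$ at $q^2=0$ and by $-0.008$
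at $q^2=10~{\rm GeV}^2$. The shift at $q^2=0$ lies well inside the error
quoted in \cite{MR}. That error is dominated by $N$ and the mixing angle,
and the present calculation does not reduce it.

For $f_+^{B\rar\pi}$ we can compare directly with \cite{Rusov}. We use
Eq.~(\ref{fp5}) with zero meson mass, $N=N_\pi$, and the value
$f_B=0.202$~GeV of that paper. The result is shown in Table~2. The
factorizable term is only a small part of twist five, and twist five is
larger than twist four.

\begin{table}[h]
\centering
\begin{tabular}{l|cc}
&$q^2=0$&$q^2=10~{\rm GeV}^2$\\ \hline
twist--4 \cite{Rusov}&$+0.2\%$&$-0.8\%$\\
twist--5, factorizable \cite{Rusov}&$-0.034\%$&$-0.042\%$\\
twist--5, Eq.~(\ref{fp5})&$-1.6\%$&$-2.5\%$
\end{tabular}
\caption{Contributions to $f_+^{B\rar\pi}$, relative to the totals $0.301$
and $0.562$ of \cite{Rusov}.}
\end{table}

To summarize, we have constructed the two-- and three--particle twist--5
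wave functions of a pseudoscalar meson to next--to--leading order in
conformal spin. They depend on two new parameters, one of which is fixed by
the mixed condensate in the chiral limit. With them the sum rules for the
$B\rar\eta$ penguin and vector form factors extend to twist five,
Eqs.~(\ref{fT5}) and (\ref{fp5}). The new term lowers the form factors at
the percent level, and should be included when $|V_{ub}|$ is extracted
from these sum rules at that accuracy.

\end{document}
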